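# Relay outage probabilities by polynomial interpolation: a short proof of the Loyka–Levin theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Loyka and Levin computed the outage probability of a fixed-gain relay channel with a multi-antenna source and destination under correlated Rayleigh fading. We show that it is obtained by interpolating the single-antenna formula at the reciprocal eigenvalues of the two correlation matrices and evaluating at zero. The proof iterates one elementary integral. It uses no transform inversion and no partial fractions, and it allows repeated eigenvalues. Lagrange's formula gives their correlated theorem, and Taylor's formula gives their i.i.d. theorem. Both of their low-outage expansions follow from one series. We also give a short proof of their diversity–multiplexing theorems under a weaker hypothesis.

## 1. The theorem and its earlier proofs

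Let $h_s\in\mathbb C^m$ and $h_d\in\mathbb C^n$ be the independent source–relay and relay–destination channels. Put $S=|h_s|^2$ and $D=|h_d|^2$. At rate $R>0$ and average SNR $\gamma$, the amplify-and-forward outage probability of [1] is

$$
P(x)=\Pr\left\{\frac{SD}{1+\alpha D}<x\right\},\qquad x=\frac{e^R-1}{\gamma},
$$

where the constant $\alpha\ge0$ measures the relay noise.

In Sections 1–3 the fading is Rayleigh. This means that $h_s$ and $h_d$ are circularly symmetric Gaussian vectors whose covariance matrices have positive eigenvalues $\lambda_1,\dots,\lambda_m$ and $\eta_1,\dots,\eta_n$. (For a singular covariance matrix, restrict to its range.) Write

$$\kappa(z)=2\sqrt z\,K_1(2\sqrt z),$$

where $K_\nu$ is the modified Bessel function of the second kind.

**Theorem A** ([1, Theorems 1 and 2]). *Let $x>0$ and $\alpha\ge0$.*

*(i) If the $\lambda_i$ are distinct and the $\eta_j$ are distinct, then*

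$$
P(x)=1-\sum_{i=1}^m\sum_{j=1}^n A_iB_j\,e^{-\alpha x/\lambda_i}\,\kappa\!\left(\frac{x}{\lambda_i\eta_j}\right),
$$

*where $A_i=\prod_{k\ne i}\lambda_i/(\lambda_i-\lambda_k)$ and $B_j=\prod_{k\ne j}\eta_j/(\eta_j-\eta_k)$.*

*(ii) If all eigenvalues equal $1$, then*

$$
P(x)=1-\frac{2e^{-\alpha x}}{(n-1)!}\sum_{k=0}^{m-1}\sum_{i=0}^k
\frac{\alpha^i x^{(k+i+n)/2}}{i!\,(k-i)!}\,K_{n+i-k}(2\sqrt x).
$$

Part (i) is the main theorem of [1]. The exponent printed there as $-\alpha x/\lambda_j$ has a misprinted index.

### Previous work

The single-antenna case is due to Hasna and Alouini [2]. The case $\alpha=0$ is the keyhole channel studied in [3]. Louie, Li, Suraweera and Vucetic [4] obtained closed forms for two-hop beamforming with correlated antennas.

The proof of (i) in [1] starts from the characteristic function of a Gaussian quadratic form. It decomposes this into partial fractions, inverts the Fourier transform, and integrates the two resulting densities over the outage region. That argument requires distinct eigenvalues. Part (ii) is proved separately, and other multiplicities are left to L'Hôpital's rule. The low-outage expansions take two more calculations, each split into cases and each described in [1] as lengthy.

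The density of a sum of exponential variables with distinct means is classical [5, p. 40, Problem 12]. Its weights $A_i$ are known to be Lagrange basis polynomials evaluated at zero; see, for example, [6]. The simplest unified treatment I know is Levy's [7]. He identifies the density as a divided difference, proves this for distinct rates by induction and an algebraic identity, and then passes to repeated rates. The lemma in Section 2 is an integrated form of that fact, with a different proof.

The diversity–multiplexing results for general fading go back to [8] and are stated in [1] without proof. Coon, Wang and Huang [9] and Coon [10] later treated general multihop asymptotics with Mellin transforms.

### What is new

The formulas in Theorem A are Loyka and Levin's. The contribution here is the proof, which I have not seen elsewhere. It is simpler in three respects.

1. **One identity covers all eigenvalues.** Formula (5) below contains (i), (ii) and every intermediate multiplicity. Its proof needs neither the Fourier inversion and partial fractions of [1] nor the coefficient identity and passage to repeated rates of [7].
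2. **The cancellations need no calculation.** The low-order terms of the outage expansion vanish because interpolation reproduces polynomials. The single series (8) replaces the four displays (42), (43), (45) and (46) of [1].
3. **The tradeoff follows from Markov's inequality.** No densities, positive moments or contour integrals are needed.

For (i) alone the original proof is already short, and the gain lies in the more elementary tools and the removal of the distinctness assumption. The gain in length comes when (ii) and the expansions are included. No result of [1] is used below.

## 2. Proof of Theorem A

### Notation

For a smooth function $f$ on $(0,\infty)$, take the unique polynomial of degree less than $m$ that agrees with $f$ at $1/\lambda_1,\dots,1/\lambda_m$. At a node repeated $r$ times, agreement includes the first $r-1$ derivatives. Define

$$
L_p f(p)=\text{the value of this polynomial at }0.
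$$

The subscript names the variable. Thus $L_p f(p)$ is a fixed finite linear combination of values and derivatives of $f$ at the nodes. Define $M_q$ in the same way from the nodes $1/\eta_1,\dots,1/\eta_n$.

Lagrange's formula for distinct $\lambda_i$, and Taylor's formula when all $\lambda_i=1$, give respectively

$$
L_p f(p)=\sum_{i=1}^m A_i\,f(1/\lambda_i),
\qquad
L_p f(p)=\sum_{k=0}^{m-1}\frac{(-1)^k f^{(k)}(1)}{k!}.
\tag{1}
$$

Let $U,U_1,\dots,U_m$ be independent exponential variables of mean $1$, independent of $D$. Diagonalizing the covariance of $h_s$, we may write

$$S=\lambda_1U_1+\dots+\lambda_mU_m.$$

The variable $D$ has the same form with the $\eta_j$.

In this section Bessel functions serve only as names for the integrals [11, 10.32.10]

$$
\int_0^\infty t^{\nu-1}e^{-t-z/t}\,dt=2z^{\nu/2}K_\nu(2\sqrt z)\qquad(z>0,\ \nu\in\mathbb R).
\tag{2}
$$

In particular, $\kappa(z)=\mathbb E\,e^{-z/U}$.

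### The lemma

**Lemma.** *If $T\ge0$ is a random variable independent of $S$, then $\Pr\{S>T\}=L_p\,\mathbb E\,e^{-pT}$.*

*Proof.* For real $p$, let $g_p(t)=e^{-pt}$ when $t\ge0$ and $g_p(t)=0$ when $t<0$. For every $\lambda>0$ and real $t$,

$$
g_p(t)=g_{1/\lambda}(t)+(1-\lambda p)\,\mathbb E\,g_p(t-\lambda U).
\tag{3}
$$

Indeed, all terms vanish when $t<0$. When $t\ge0$, the last term equals

$$
e^{-pt}\int_0^t(1/\lambda-p)\,e^{-(1/\lambda-p)y}\,dy=e^{-pt}-e^{-t/\lambda}.
$$

Fix $t\ge0$. Apply (3) with $\lambda_1$, then inside the expectation with $\lambda_2$, and so on. The first term on the right of (3) does not involve $p$. We therefore obtain numbers $w_k$, independent of $p$, such that

$$
e^{-pt}=\sum_{k=1}^m w_k\prod_{i<k}(1-\lambda_ip)
\;+\;\Big(\prod_{i=1}^m(1-\lambda_ip)\Big)\,\mathbb E\,g_p(t-S).
\tag{4}
$$

The sum is a polynomial in $p$ of degree less than $m$. The expectation is smooth in $p$, since only $0\le t-S\le t$ contributes. So the last term vanishes at the nodes with the required multiplicities, and the sum is the interpolating polynomial of $e^{-pt}$. Setting $p=0$ in (4) gives

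$$1=L_p\,e^{-pt}+\Pr\{S\le t\}.$$

Now average over $t=T$. Expectation commutes with $L_p$ because each $p$-derivative of $e^{-pt}$ is bounded for $t\ge0$ and $p$ near a node. ∎

### Apply the lemma once to each hop

Up to a null event, there is no outage exactly when $S>T$, where $T=\alpha x+x/D$. The lemma gives

$$
1-P(x)=L_p\big[e^{-\alpha xp}\,\mathbb E\,e^{-xp/D}\big].
$$

The lemma applied to $D$ gives, for $z>0$,

$$
\mathbb E\,e^{-z/D}=\Pr\{U>z/D\}=\Pr\{D>z/U\}=M_q\,\kappa(zq).
$$

Hence, for arbitrary positive eigenvalues,

$$
\boxed{\;1-P(x)=L_pM_q\big[e^{-\alpha xp}\,\kappa(xpq)\big].\;}
\tag{5}
$$

Inserting Lagrange's formula (1) for $L$ and $M$ proves (i).

Part (ii) is the Taylor case. By the lemma and (1),

$$\Pr\{D>t\}=e^{-t}\sum_{k<n}\frac{t^k}{k!},$$

so $D$ has density $t^{n-1}e^{-t}/(n-1)!$. Likewise, using the binomial theorem,

$$
1-P(x)=\sum_{k<m}\frac{\mathbb E[T^ke^{-T}]}{k!}
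=e^{-\alpha x}\sum_{k<m}\sum_{i=0}^k\frac{\alpha^ix^k}{i!\,(k-i)!}\,\mathbb E\big[D^{i-k}e^{-x/D}\big].
$$

By (2), the last expectation is $2x^{(n+i-k)/2}K_{n+i-k}(2\sqrt x)/(n-1)!$. This proves (ii). ∎

The main theorem is now proved. The next two sections recover the corollaries and the remaining theorems of [1].

## 3. The low-outage expansions

Let $\Delta_s=\prod_i\lambda_i$ and $\Delta_d=\prod_j\eta_j$ be the covariance determinants. Put

$$
u(s)=L_p\,p^s,\qquad v(s)=M_q\,q^s,\qquad
c_{kl}=\frac{(-\alpha)^{l-k}}{(l-k)!\,k!\,(k-1)!}.
$$

Then $u'(s)=L_p(p^s\ln p)$, and similarly for $v$.

For integers $0\le l<m$, the monomial $p^l$ is its own interpolant. The interpolant of $p^m$ is $p^m-\prod_i(p-1/\lambda_i)$. Therefore

$$
u(0)=1,\qquad u(l)=0\quad(1\le l<m),\qquad u(m)=\frac{(-1)^{m+1}}{\Delta_s}.
\tag{6}
$$

The same holds for $v$, with $n$ and $\Delta_d$.

As in [1], we use the standard series of $K_1$ [11, 10.31.1]:

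$$
\kappa(z)=1+\sum_{k\ge1}\frac{z^k(\ln z-\Psi_k)}{k!\,(k-1)!},
\qquad \Psi_k=\psi(k)+\psi(k+1),
\tag{7}
$$

where $\psi$ is the digamma function.

**Theorem B.** *For arbitrary positive eigenvalues and every $x>0$,*

$$
P(x)=\sum_{l\ge\min(m,n)}x^l\left\{-\frac{(-\alpha)^l}{l!}u(l)
+\sum_{k=1}^l c_{kl}\Big[\big(\ln\tfrac1x+\Psi_k\big)u(l)v(k)-u'(l)v(k)-u(l)v'(k)\Big]\right\}.
\tag{8}
$$

*In particular, as $x\to0$,*

$$
P(x)=O\!\big(x^{\min(m,n)+1}\ln\tfrac1x\big)+
\begin{cases}
a_1x^m,&m<n,\\
a_2x^n,&m>n,\\
\big(a_1+a_2+b\Psi_m+b\ln\frac1x\big)x^m,&m=n,
\end{cases}
\tag{9}
$$

*where*

$$
a_1=\frac{\alpha^m}{m!\,\Delta_s}+\frac{(-1)^m}{\Delta_s}\sum_{k=1}^m c_{km}v'(k),\qquad
a_2=\frac{(-1)^nu'(n)}{n!\,(n-1)!\,\Delta_d},\qquad
b=\frac1{m!\,(m-1)!\,\Delta_s\Delta_d}.
$$

*Proof.* Multiplying (7) by the exponential series gives

$$
e^{-\alpha xp}\kappa(xpq)=\sum_{l\ge0}x^lp^l\left\{\frac{(-\alpha)^l}{l!}
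+\sum_{k=1}^l c_{kl}\,q^k\,(\ln x+\ln p+\ln q-\Psi_k)\right\}.
$$

Apart from the logarithmic factors, these are everywhere convergent power series in $x,p,q$. They can be differentiated term by term, so $L_pM_q$ can be applied term by term in (5).

The term $l=0$ contributes $1$. For $1\le l<\min(m,n)$, every contribution contains $u(l)$ or some $v(k)$ with $1\le k\le l$, and so vanishes by (6). This proves (8).

The series (8) has the form $F(x)+G(x)\ln x$ with $F$ and $G$ entire. Keeping only its first term therefore gives the error in (9). By (6), that term simplifies as follows.

- If $m<n$, every $v(k)$ vanishes, leaving $a_1$.
- If $m>n$, only $-c_{nn}u'(n)v(n)=a_2$ survives.
- If $m=n$, both of these contributions survive, together with $c_{mm}u(m)v(m)(\ln\frac1x+\Psi_m)=b(\ln\frac1x+\Psi_m)$. ∎

**Distinct eigenvalues.** By (1),

$$
u'(k)=-\sum_i\frac{A_i\ln\lambda_i}{\lambda_i^k},\qquad
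v'(k)=-\sum_j\frac{B_j\ln\eta_j}{\eta_j^k}.
$$

With these values, (9) is exactly [1, Corollary 1.1]. The remaining constants there are $b_3=b$ and $a_3=a_1+a_2+b\Psi_m$.

**All eigenvalues equal to 1.** By (1), $u(s)=\sum_{k<m}(-1)^k\binom sk$ is a polynomial of degree less than $m$. So (6) forces $u(s)=\prod_{j=1}^{m-1}(1-s/j)$. Writing $H=\sum_{j=1}^{m-1}1/j$, we get

$$
u'(k)=(-1)^k\frac{(k-1)!\,(m-1-k)!}{(m-1)!}\quad(1\le k<m),
\qquad u'(m)=(-1)^{m+1}H,
$$

and similarly for $v$.

Substitute these values in (9) and put $j=m-k$ in $a_1$. When $m=n$, both $a_2$ and the $k=m$ term of $a_1$ equal $-bH$, and $\Psi_m-2H=1/m+2\psi(1)$. The leading term of $P(x)$ is thus

$$
\begin{cases}
\displaystyle\frac{x^m}{(n-1)!}\sum_{j=0}^m\frac{\alpha^j(n-m+j-1)!}{(m-j)!\,j!},&m<n,\\[3mm]
\displaystyle\frac{x^n\,(m-n-1)!}{n!\,(m-1)!},&m>n,\\[3mm]
\displaystyle\frac{x^m}{(m-1)!}\left(\sum_{j=1}^m\frac{\alpha^j}{(m-j)!\,j}+\frac{\ln\frac1x+\frac1m+2\psi(1)}{m!}\right),&m=n.
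\end{cases}
$$

Together with (8), this gives the series and the leading terms of [1, Corollary 2.1]. Formula (8) supplies every coefficient of the series, in a different form from the lists in the appendix of [1].

## 4. The diversity–multiplexing tradeoff for general fading

Say that a random variable $X$ with values in $(0,\infty)$ has *order* $d\in(0,\infty)$ if

$$
\lim_{t\to0}\frac{\ln\Pr\{X<t\}}{\ln t}=d.
$$

The hypothesis in [1] is that the density lies between two positive multiples of $t^{d-1}$ near zero. Integrating shows that this implies order $d$.

The Rayleigh gain $S$ has order $m$. Indeed, the density of $h_s$ is continuous and positive at the origin, and the ball $|h|^2<t$ has volume proportional to $t^m$. Likewise, the Rayleigh gain $D$ has order $n$.

Outage is the event $Z<x=(e^R-1)/\gamma$, where

$$
Z=\frac{SD}{1+\alpha D}\quad\text{(amplify-and-forward)},\qquad
Z=\min(\beta_sS,\beta_dD)\quad\text{(decode-and-forward)}.
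$$

The constants $\beta_s,\beta_d>0$ allow unequal average SNRs on the two hops.

**Theorem C** (contains [1, Theorems 3–6]). *Let $S$ and $D$ be independent, of orders $d_s$ and $d_d$, and put $d=\min(d_s,d_d)$. Suppose that $R/\ln\gamma\to r\in[0,1]$ as $\gamma\to\infty$, with $R$ bounded away from zero. Then, for both protocols,*

$$
-\frac{\ln P_{\rm out}}{\ln\gamma}\longrightarrow d\,(1-r).
$$

*If the best of $N$ independent relay links is selected, the same holds with $d=\sum_{i=1}^N\min(d_{s,i},d_{d,i})$.*

The lower bound on $R$ matters only at $r=0$, where it is the usual convention.

*Proof.* We first show that $Z$ has order $d$.

Let $0<s<s'<d$. Since $\Pr\{S<t\}\le t^{s'}$ near zero,

$$
\mathbb E S^{-s}=\int_0^\infty s\,t^{-s-1}\Pr\{S<t\}\,dt<\infty,
$$

and likewise $\mathbb ED^{-s}<\infty$. For the two protocols we have, respectively,

$$
\mathbb EZ^{-s}=\mathbb ES^{-s}\cdot\mathbb E(\alpha+1/D)^s,
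\qquad
\mathbb EZ^{-s}\le\mathbb E(\beta_sS)^{-s}+\mathbb E(\beta_dD)^{-s}.
$$

So $\mathbb EZ^{-s}$ is finite. Markov's inequality gives $\Pr\{Z<x\}\le x^s\,\mathbb EZ^{-s}$, and $s$ can be arbitrarily close to $d$.

For the lower bound, choose $K\ge\max(\beta_s,\beta_d)$ such that $\Pr\{S\le K\}$ and $\Pr\{D\le K\}$ are at least $\frac12$. Under either protocol, $D\le K$ implies $Z\le KS$, and $S\le K$ implies $Z\le KD$. By independence,

$$
\Pr\{Z<x\}\ge\tfrac12\max\big(\Pr\{S<x/K\},\,\Pr\{D<x/K\}\big)=x^{d+o(1)}.
$$

Thus $Z$ has order $d$. Under selection the outage probabilities multiply, so the orders add.

Finally, $x=\gamma^{r-1+o(1)}$, which proves the claim for $r<1$. If $r=1$, then for each $\varepsilon>0$ we eventually have $x\ge\gamma^{-\varepsilon}$. Monotonicity gives $1\ge P_{\rm out}\ge\gamma^{-\varepsilon d+o(1)}$, so the limit is $0$. ∎

Reading a tail exponent from the range of finite moments is the standard moment-index idea of heavy-tail theory; see [12, §2.2].
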